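\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\sc Skew partial difference sets of negative Latin square type and of Denniston type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A skew partial difference set in a finite abelian group is a subset having the same multiset of differences as a partial difference set. Huczynska and Kalayc\i{} asked whether non-trivial examples exist beyond the Latin square and Paley types. We prove that they do. We construct infinite families of negative Latin square type in every characteristic, and an infinite family with Denniston parameters, which belongs to none of these three types. We also give an arithmetical condition under which only trivial examples exist. It holds for every partial difference set of odd size in an elementary abelian $2$-group.
\end{abstract}

\section{Introduction}

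A classical question about a subset $D$ of a finite abelian group $G$ is how far it is determined by the multiset $\Delta(D)$ of differences of its distinct elements. Sets with equal difference multisets are called homometric (see \cite{RS}). This paper deals with the case in which one of the two sets defines a strongly regular Cayley graph.

Let $|G|=v$. A subset $A$ of size $k$ is a $(v,k,\lambda,\mu)$ \emph{partial difference set} (PDS) if each non-zero element of $A$ occurs $\lambda$ times in $\Delta(A)$ and each non-zero element outside $A$ occurs $\mu$ times. It is \emph{regular} if $0\notin A=-A$. Three families of parameters are prominent in the theory (\cite{Ma}):
$$\begin{array}{ll}
(v,\ (v-1)/2,\ (v-5)/4,\ (v-1)/4) & \mbox{Paley type},\\
(n^2,\ r(n-1),\ n+r^2-3r,\ r^2-r) & \mbox{Latin square type},\\
(n^2,\ r(n+1),\ -n+r^2+3r,\ r^2+r) & \mbox{negative Latin square type}.
\end{array}$$
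A subset $D$ of size $k$ is a \emph{skew PDS corresponding to $A$} if $\Delta(D)=\Delta(A)$. Its parameters and type are those of $A$. Every translate of $A$ has this property, and these examples are called \emph{trivial}.

The first non-trivial skew PDSs were obtained from bent partitions, and they have Latin square type (see the account in \cite{HK}). S. Huczynska and T. Kalayc\i{} then used cyclotomy to find further ones, including some of Paley type. They asked whether any other type occurs, and in particular the negative Latin square type (\cite[Open Problem 2]{HK}). They also asked for constructions by other techniques (\cite[Open Problem 3]{HK}). Our first result answers both questions.

\medskip

\textbf{Theorem A.} {\it Let $q$ be a power of a prime $p$ and let $m\geq 3$. Let $e$ be a divisor of $q-1$ such that $-1$ is a power of $p$ modulo $e$, and let $1\leq t\leq e$. Put
$$n=q^m,\qquad r=\frac{t\,q^{m-1}(q-1)}{e},\qquad N=\frac{q^{m-1}-1}{q-1}.$$
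Then the elementary abelian group of order $n^2$ contains non-trivial skew PDSs with parameters $(n^2,\,r(n+1),\,-n+r^2+3r,\,r^2+r)$. There are at least $q^{N-m+1}-1$ of them which correspond to the same regular PDS and no two of which are translates of each other.}

\medskip

The value $e=1$ is allowed for every $q$, and $e=2$ is allowed for every odd $q$. Parameters of negative Latin square type are also of Latin square or Paley type only when $2r=n-1$. This cannot happen in Theorem A, because $p$ divides both $r$ and $n$.

The proof rests on the following criterion, which is obtained by expressing the equality $\Delta(D)=\Delta(A)$ in terms of characters. As usual, $\chi(A)$ denotes $\sum_{a\in A}\chi(a)$.

\medskip

\textbf{Theorem B.} {\it Let $A$ be a PDS in a finite abelian group $G$ such that $\chi(A)\neq 0$ for every $\chi\in{\rm Irr}(G)$. Let $H\leq G$, and let $H_1,\ldots,H_N$ be subgroups of $H$ satisfying:
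\begin{enumerate}
\item $H_i+H_j=H$ whenever $i\neq j$;
\item the intersection of $A$ with each coset of $H$ is a (possibly empty) union of cosets of one of the $H_i$.
\end{enumerate}
Then the skew PDSs corresponding to $A$ form at least
$$\frac{1}{|H|}\prod_{i=1}^N|H:H_i|$$
classes under translation.}

\medskip

The idea is to translate independently pieces of $A$ on which different characters survive. This freedom is familiar from the difference sets of McFarland \cite{McF} and Dillon \cite{Dillon}, and from the building sets of Davis and Jedwab \cite{DJ}. What we observe is that some known PDSs with $\lambda\neq\mu$ admit such a decomposition. One of them leads outside all three types.

\medskip

\textbf{Theorem C.} {\it Let $q\geq 4$ be a power of $2$. The elementary abelian group of order $q^3$ contains at least $2^{q-1}/q-1$ non-trivial skew PDSs, no two of which are translates of each other, with parameters
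$$\left(q^3,\ \frac{q(q-1)^2}{2},\ \frac{q(q-2)(q-3)}{4},\ \frac{q(q-1)(q-2)}{4}\right).$$
If $q\geq 8$, these parameters are not of Paley, Latin square or negative Latin square type.}

\medskip

These are the Denniston parameters attached to a maximal arc of degree $q/2$ in ${\rm PG}(2,q)$ (\cite{CK}, \cite{Denniston}).

In Theorems A and C the size of the set is divisible by the characteristic. Our last result shows that for elementary abelian $2$-groups this is unavoidable.

\medskip

\textbf{Theorem D.} {\it Let $A$ be a PDS in an abelian $p$-group $G$, with $|A|$ not divisible by $p$. Suppose that, for every non-principal $\chi\in{\rm Irr}(G)$, the value $\chi(A)$ is a rational integer each of whose prime divisors has a power congruent to $-1$ modulo the exponent of $G$. Then every skew PDS corresponding to $A$ is trivial. In particular, an elementary abelian $2$-group has no non-trivial skew PDS of odd size.}

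\section{Preliminary results and proof of Theorem B}

We identify a subset $X$ of $G$ with the sum of its elements in the group algebra $\mathbb{C}[G]$, whose identity is denoted by $1$. The linear extension of $g\mapsto -g$ is written $X\mapsto X^{(-1)}$, so that $XX^{(-1)}=|X|+\Delta(X)$. Two elements of $\mathbb{C}[G]$ coincide if and only if every $\chi\in{\rm Irr}(G)$ takes the same value on them. Since $\chi(XX^{(-1)})=|\chi(X)|^2$, we have the following.

\medskip

\textbf{Lemma 2.1.} {\it Let $A$ be a PDS in $G$. A subset $D$ is a skew PDS corresponding to $A$ if and only if $|\chi(D)|=|\chi(A)|$ for every $\chi\in{\rm Irr}(G)$.}

\medskip

We will recognize PDSs by means of a standard criterion (see \cite{Ma}).

\medskip

\textbf{Lemma 2.2.} {\it Let $A\subseteq G\setminus\{0\}$ have size $k$, and let $\theta$ and $\tau$ be real numbers such that $\chi(A)\in\{\theta,\tau\}$ for every non-principal $\chi$. Then $A$ is a regular PDS with $\mu=k+\theta\tau$ and $\lambda=\mu+\theta+\tau$.}

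\medskip

{\it Proof.} All the character values of $A$ are real, so $A=A^{(-1)}$. Every non-principal character vanishes on $(A-\theta)(A-\tau)$, and hence this element equals $cG$ for some scalar $c$. The coefficient of the identity gives $c=k+\theta\tau$. Thus $AA^{(-1)}=-\theta\tau+(\theta+\tau)A+cG$, which is the assertion. $\Box$

\medskip

The next lemma will show that our examples are not translates of some other PDS.

\medskip

\textbf{Lemma 2.3.} {\it Let $A$ be a regular $(v,k,\lambda,\mu)$ PDS with $0<k<v-1$, $\lambda\neq\mu$ and $2k\notin\{v-1,v\}$. If $D$ is a non-trivial skew PDS corresponding to $A$, then no translate of $D$ is a PDS.}

\medskip

{\it Proof.} Assume that a translate $E$ of $D$ is a PDS. We have $\Delta(E)=\Delta(A)$, and the multiplicities in this multiset distinguish $A$ from its complement in $G\setminus\{0\}$. So $E\setminus\{0\}$ is one of these two sets. In the first case $E=A$, because $|E|=k$. In the second, $k$ equals $v-k-1$ or $v-k$. Both contradict the hypotheses. $\Box$

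\medskip

{\it Proof of Theorem B.} Assign to each coset of $H$ one index $i$ as in condition 2, and let $A_i$ be the part of $A$ which lies in the cosets with index $i$. Then $A$ is the disjoint union of the $A_i$, and $A_i$ is a union of cosets of $H_i$. In particular,
\begin{equation}\label{vanish}
\chi(A_i)=0\quad\mbox{whenever $\chi$ is non-principal on $H_i$.}
\end{equation}
For $h=(h_1+H_1,\ldots,h_N+H_N)\in\prod_i H/H_i$ we define
$$D_h=\bigcup_{i=1}^N\,(A_i+h_i).$$
This set does not depend on the representatives $h_i$. The union is disjoint, since translation by $h_i$ fixes every coset of $H$. Therefore $\chi(D_h)=\sum_i\chi(h_i)\chi(A_i)$.

If $\chi$ is principal on $H$, then $\chi(D_h)=\chi(A)$. Suppose that $\chi$ is non-principal on $H$. By condition 1, it is principal on at most one $H_i$. By Eq.~(\ref{vanish}) and the hypothesis $\chi(A)\neq0$, it is principal on at least one. For this index $i$ we obtain
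\begin{equation}\label{phase}
\chi(D_h)=\chi(h_i)\chi(A_i)=\chi(h_i)\chi(A).
\end{equation}
By Lemma 2.1, every $D_h$ is a skew PDS corresponding to $A$.

It remains to count classes. Suppose that $D_{h'}=D_h+g$ with $g\in G$. If $\chi$ is principal on $H$, then $\chi(A)=\chi(g)\chi(A)$, so $\chi(g)=1$. Hence $g\in H$. Now fix $i$, and let $\chi$ be principal on $H_i$. Then $\chi(h_i+g-h_i')=1$: this is clear if $\chi$ is principal on $H$, and otherwise it follows from Eq.~(\ref{phase}). We conclude that $h_i'+H_i=h_i+g+H_i$ for all $i$. So $h'$ is determined by $h$ and $g$, and at most $|H|$ tuples give sets in the same translation class. As there are $\prod_i|H:H_i|$ tuples, the bound follows. $\Box$

\section{Proof of Theorem A}

Throughout this section $q,m,e,t,n,r$ and $N$ are as in Theorem A. Let
$$G=\mathbb{F}_{q^2}\times\mathbb{F}_q^{\,m-1}\times\mathbb{F}_q^{\,m-1},\qquad Q(x,y,z)=x^{q+1}+y\cdot z,$$
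where $y\cdot z$ is the standard dot product. Then $Q$ is a quadratic form over $\mathbb{F}_q$ of elliptic type, and its polar form $B(u,w)=Q(u+w)-Q(u)-Q(w)$ is non-degenerate. Let $C$ be the subgroup of index $e$ in $\mathbb{F}_q^*$, let $S$ be a union of $t$ cosets of $C$, and put
$$A=\{w\in G\mid Q(w)\in S\}.$$
Such sets are known to be PDSs. This is classical for $e\leq 2$ (see \cite{CK}), and is due to Feng, Wen, Xiang and Yin \cite{FWXY} in general. We include the computation, since we need the character values.

\medskip

\textbf{Lemma 3.1.} {\it We have $|A|=r(n+1)$ and $\chi(A)\in\{r,\,r-n\}$ for every non-principal $\chi\in{\rm Irr}(G)$.}

\medskip

{\it Proof.} Let $\psi$ be the canonical additive character of $\mathbb{F}_q$. The characters of $G$ are the maps $\chi_u(w)=\psi(B(u,w))$ with $u\in G$. Fix $c\in\mathbb{F}_q^*$. The map $x\mapsto x^{q+1}$ takes each value in $\mathbb{F}_q^*$ exactly $q+1$ times, so $\sum_x\psi(cx^{q+1})=-q$. Also, $\sum_{y,z}\psi(c\,y\cdot z)=q^{m-1}$. Since $cQ(w)+B(u,w)=cQ(w+c^{-1}u)-c^{-1}Q(u)$, we get
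$$\sum_{w\in G}\psi\big(cQ(w)+B(u,w)\big)=-q^m\,\psi(-c^{-1}Q(u)).$$
The characteristic function of $A$ is $w\mapsto q^{-1}\sum_{s\in S}\sum_{c\in\mathbb{F}_q}\psi(cQ(w)-cs)$. Separating the term $c=0$, and writing $a=Q(u)$, we obtain
\begin{equation}\label{value}
\chi_u(A)=\delta_{u,0}\,|S|\,q^{2m-1}-q^{m-1}\sum_{s\in S}\ \sum_{c\neq0}\psi(-cs-c^{-1}a).
\end{equation}
Notice that $|S|q^{m-1}=r$. If $a=0$, the double sum equals $-|S|$. This gives $|A|=r(n+1)$ for $u=0$, and $\chi_u(A)=r$ for $u\neq0$.

Assume now that $a\neq0$. The inner sum in Eq.~(\ref{value}) is $K(as)$, where $K(b)=\sum_{c\neq0}\psi(c+b/c)$. For a character $\varphi$ of $\mathbb{F}_q^*$, let $g(\varphi)=\sum_{c\neq0}\varphi(c)\psi(c)$ be its Gauss sum. Directly from the definitions,
$$\sum_{b\neq0}\varphi(b)K(b)=g(\varphi)^2.$$
If $\varphi$ is principal, then $g(\varphi)^2=1$. Otherwise, we have the elementary relations $g(\varphi^p)=g(\varphi)$ and $g(\varphi)g(\overline{\varphi})=\varphi(-1)q$ (\cite[Chapter 5]{LN}). When $\varphi^e=1$, the hypothesis on $e$ yields $\overline\varphi=\varphi^{p^j}$ for some $j$, and so $g(\varphi)^2=\varphi(-1)q$. Consequently, for each coset $bC$,
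$$\sum_{s\in bC}K(as)=\frac1e\sum_{\varphi^e=1}\overline{\varphi}(ab)\,g(\varphi)^2=\frac{1-q}{e}+\frac qe\sum_{\varphi^e=1}\overline\varphi(-ab).$$
The last term equals $q$ if $-ab\in C$, and $0$ otherwise. The former happens for at most one of the $t$ cosets contained in $S$. By Eq.~(\ref{value}), $\chi_u(A)$ is $r$ or $r-q^m$. $\Box$

\medskip

{\it Proof of Theorem A.} By Lemmas 3.1 and 2.2, $A$ is a regular PDS with
$$\mu=r(n+1)+r(r-n)=r^2+r,\qquad \lambda=\mu+2r-n=-n+r^2+3r.$$
Moreover, no character vanishes on $A$, because $0<r<n$.

Let $H$ consist of the elements $(0,0,z)$, and identify it with $\mathbb{F}_q^{\,m-1}$. Let $H_1,\ldots,H_N$ be its $\mathbb{F}_q$-hyperplanes, so that any two of them span $H$. A coset of $H$ is given by fixing $x$ and $y$, and it meets $A$ in
$$\{z\mid x^{q+1}+y\cdot z\in S\}.$$
If $y\neq0$, this is a union of cosets of the hyperplane $y^\perp$. If $y=0$, it is empty or the whole coset. Hence Theorem B applies, and it provides at least $q^N/q^{m-1}$ translation classes. Only one class consists of trivial examples. Finally, $N=1+q+\cdots+q^{m-2}>m-1$ since $m\geq3$, so non-trivial examples exist. $\Box$

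\medskip

Here $k=r(n+1)$ satisfies $2k\neq n^2$, as $n+1$ does not divide $n^2$, and $2k\neq n^2-1$, as $2r\neq n-1$. So Lemma 2.3 applies whenever $\lambda\neq\mu$, that is, whenever $2r\neq n$. We also note that $|{\rm Aut}(G)|\leq q^{4fm^2}$, where $q=p^f$. Thus, for fixed $q$, the number of examples grows doubly exponentially with $m$ even when they are counted up to automorphisms of $G$ as well as translations.

\section{Proofs of Theorems C and D}

{\it Proof of Theorem C.} Let ${\rm Tr}$ be the trace from $\mathbb{F}_q$ to $\mathbb{F}_2$ and let $\psi(a)=(-1)^{{\rm Tr}(a)}$, so that $\psi(a^2)=\psi(a)$. In $G=\mathbb{F}_q^3$ we consider
$$A=\{(x,y,z)\mid z\neq0,\ {\rm Tr}(xy/z^2)=1\}.$$
This is the known PDS formed by the coordinate vectors of the lines external to a regular hyperoval (see \cite{CK}). There are $q/2$ admissible values of $x$ for each pair of non-zero elements $y,z$, and none when $y=0$. So $k=|A|=q(q-1)^2/2$.

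Let $\chi(x,y,z)=\psi(ax+by+cz)$ be a non-principal character. For $z\neq0$, summing first over $x$ gives
$$\sum_{x,y}\psi(xy/z^2+ax+by)=q\,\psi(abz^2).$$
On the elements with $z\neq 0$, the characteristic function of $A$ is $(1-\psi(xy/z^2))/2$. It follows that
$$\chi(A)=\frac{q^2}{2}\,\delta_{a,0}\,\delta_{b,0}\sum_{z\neq0}\psi(cz)-\frac q2\sum_{z\neq0}\psi\big((ab+c^2)z^2\big).$$
If $a=b=0$, then $c\neq0$ and $\chi(A)=-q(q-1)/2$. If $(a,b)\neq(0,0)$, then $\chi(A)=-q(q-1)/2$ when $ab=c^2$, and $\chi(A)=q/2$ otherwise. By Lemma 2.2, with $\theta=q/2$ and $\tau=-q(q-1)/2$, the set $A$ is a regular PDS with the stated parameters. No character vanishes on it.

Let $H$ consist of the elements $(x,0,0)$, identified with $\mathbb{F}_q$. For $d\in\mathbb{F}_q^*$ put $H_d=\{x\mid {\rm Tr}(dx)=0\}$. These are $q-1$ distinct subgroups of index $2$, so any two of them generate $H$. The coset of $H$ given by $(y,z)$ misses $A$ if $yz=0$, and otherwise it meets $A$ in one coset of $H_{y/z^2}$. By Theorem B there are at least $2^{q-1}/q$ translation classes, and this number exceeds $1$ because $q\geq4$.

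For the last assertion, observe that each of the three types listed in the Introduction satisfies $(\lambda-\mu)^2+4(k-\mu)=v$. In our case the left-hand side is $(\theta-\tau)^2=q^4/4$, which equals $q^3$ only if $q=4$. $\Box$

\medskip

The next proof combines Turyn's self-conjugacy argument \cite{Turyn} with the invertibility of $A$ at the prime $p$.

\medskip

{\it Proof of Theorem D.} Let $\zeta$ be a primitive root of unity whose order is the exponent of $G$. For each $\chi\in{\rm Irr}(G)$ we have $\chi(A)\equiv|A|$ modulo $1-\zeta$, so the integer $\chi(A)$ is not divisible by $p$. Multiplication by $A$ on $\mathbb{Z}[G]$ has determinant $\prod_\chi\chi(A)$. Hence $A$ is invertible in $\mathbb{Q}[G]$, and the coefficients of its inverse have denominators prime to $p$.

Let $D$ be a skew PDS corresponding to $A$, and let $U=\sum_g u_g\,g\in\mathbb{Q}[G]$ be defined by $D=UA$. Then the denominator of each $u_g$ is prime to $p$, and $UU^{(-1)}=1$.

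We claim that $\chi(U)$ is an algebraic integer for every $\chi$. For the principal character it equals $1$. Otherwise, by Lemma 2.1,
\begin{equation}\label{norm}
\chi(D)\overline{\chi(D)}=\chi(A)^2.
\end{equation}
Let $\mathfrak{l}$ be a prime ideal of $\mathbb{Z}[\zeta]$ dividing $\chi(A)$, and let $\ell\neq p$ be the rational prime below it. The automorphism $\zeta\mapsto\zeta^\ell$ fixes $\mathfrak{l}$, and by hypothesis one of its powers is complex conjugation. Thus $\chi(D)$ and $\overline{\chi(D)}$ have the same valuation at $\mathfrak{l}$. By Eq.~(\ref{norm}), this is also the valuation of $\chi(A)$. So $\chi(A)$ divides $\chi(D)$, as claimed.

By Fourier inversion, $|G|u_g=\sum_\chi\chi(U)\overline{\chi(g)}$ is an algebraic integer. The denominator of $u_g$ is then a power of $p$, and therefore $u_g\in\mathbb{Z}$. The coefficient of the identity in $UU^{(-1)}=1$ gives $\sum_gu_g^2=1$, while the principal character gives $\sum_g u_g=1$. So $U$ is an element of $G$, and $D$ is a translate of $A$.

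If $G$ has exponent $2$ and $|A|$ is odd, then every $\chi(A)$ is an odd integer, and the congruence condition holds automatically. $\Box$

\section{Examples}

The sets $D_h$ in the proof of Theorem B can be described by simple equations. We begin with the smallest group of odd order covered by Theorem A.

\medskip

{\bf Example 5.1.} Take $q=m=3$, $e=2$ and $t=1$. In $\mathbb{F}_3^6$, the solutions of
$$x_1^2+x_2^2+y_1z_1+y_2z_2=1$$
form a $(729,252,81,90)$ PDS $A$, of negative Latin square type with $n=27$ and $r=9$. We subtract $1$ from $z_1$ on the part of $A$ where $y_1\neq0=y_2$, and leave the rest unchanged. The resulting skew PDS is the solution set of
$$x_1^2+x_2^2+y_1z_1+y_2z_2+y_1(1-y_2^2)=1.$$
If it were $A+g$, the proof of Theorem B would place $g$ in three of the four hyperplanes of $H\cong\mathbb{F}_3^2$ and outside the fourth, which is impossible. By Lemma 2.3, none of its translates is a PDS.

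\medskip

{\bf Example 5.2.} In the proof of Theorem C, replace each piece of $A$ by the opposite coset of the corresponding $H_d$. We obtain the skew PDS
$$D=\{(x,y,z)\in\mathbb{F}_q^3\mid yz\neq0,\ {\rm Tr}(xy/z^2)=0\}.$$
It is non-trivial, because for $q\geq4$ no $g\in\mathbb{F}_q$ satisfies ${\rm Tr}(dg)=1$ for all $d\neq0$. For $q=4$ its parameters are $(64,18,2,6)$, which are of negative Latin square type and are not covered by Theorem A. For $q=8$ they are $(512,196,60,84)$.

\medskip

The last two examples concern Theorem D.

\medskip

{\bf Example 5.3.} Let $A$ be the $(512,196,60,84)$ PDS of Theorem C. Its complement in $G\setminus\{0\}$ is a $(512,315,202,180)$ PDS. This set has odd size, so only trivial skew PDSs correspond to it. Hence the existence of non-trivial skew PDSs is not preserved on passing to the complementary strongly regular graph.

\medskip

{\bf Example 5.4.} The ternary Golay code gives a $(243,22,1,2)$ PDS in $\mathbb{F}_3^5$ whose non-principal character values are $4$ and $-5$. The Hill cap gives a $(729,112,1,20)$ PDS in $\mathbb{F}_3^6$, of negative Latin square type, with values $4$ and $-23$ (see \cite{CK} for both). The primes $2$, $5$ and $23$ are congruent to $-1$ modulo $3$. By Theorem D, each of these two sets is determined up to translation by its multiset of differences.

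\begin{thebibliography}{99}

\bibitem{CK} R. Calderbank and W.M. Kantor, The geometry of two-weight codes, {\it Bull. London Math. Soc.} {\bf 18} (1986), 97--122.

\bibitem{DJ} J.A. Davis and J. Jedwab, A unifying construction for difference sets, {\it J. Combin. Theory Ser. A} {\bf 80} (1997), 13--78.

\bibitem{Denniston} R.H.F. Denniston, Some maximal arcs in finite projective planes, {\it J. Combin. Theory} {\bf 6} (1969), 317--319.

\bibitem{Dillon} J.F. Dillon, Variations on a scheme of McFarland for noncyclic difference sets, {\it J. Combin. Theory Ser. A} {\bf 40} (1985), 9--21.

\bibitem{FWXY} T. Feng, B. Wen, Q. Xiang and J. Yin, Partial difference sets from quadratic forms and $p$-ary weakly regular bent functions, in {\it Number Theory and Related Areas}, Adv. Lect. Math. {\bf 27}, International Press, 2013, 25--40.

\bibitem{HK} S. Huczynska and T. Kalayc\i, Cyclotomic skew partial difference sets and partial difference families, arXiv:2605.19596 (2026).

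\bibitem{LN} R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Ma} S.L. Ma, A survey of partial difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 221--261.

\bibitem{McF} R.L. McFarland, A family of difference sets in non-cyclic groups, {\it J. Combin. Theory Ser. A} {\bf 15} (1973), 1--10.

\bibitem{RS} J. Rosenblatt and P.D. Seymour, The structure of homometric sets, {\it SIAM J. Algebraic Discrete Methods} {\bf 3} (1982), 343--350.

\bibitem{Turyn} R.J. Turyn, Character sums and difference sets, {\it Pacific J. Math.} {\bf 15} (1965), 319--346.

\end{thebibliography}

\end{document}
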